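\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Error Bounds, Nondegeneracy and Uniqueness for the\\ Regularized Loss of Deep Nonlinear Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An error bound at every critical point is known for the regularized loss of deep linear networks with whitened data, and has been conjectured for nonlinear networks. We prove it for tanh and sigmoid networks of any depth and width, on any data set, with the squared or the cross-entropy loss. For every positive weight decay parameter the loss has finitely many critical points, and for all but finitely many values of the parameter they are all nondegenerate. For these activations, this proves the conjecture of Bottman, Cooper and Lerario that standard weight decay makes the loss a Morse function. It follows that gradient descent with a small step size converges linearly from every initial point, and almost always to a strict local minimizer. For fully connected tanh networks with the squared loss, we also prove that for almost all labels the global minimizer is unique up to permutations and sign changes of neurons. In contrast, for ReLU, softplus, SiLU and GELU the error bound can fail on a whole interval of weight decay parameters. The proofs combine the triangular form of backpropagation with functional transcendence.
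\end{abstract}

\section{Introduction}\label{sec:intro}

Neural networks are usually trained by a first-order method with weight decay. How fast such a method settles, and whether the problem it solves has a well-defined answer, depend on the geometry of the loss near its critical points. This paper studies that geometry for the problem
\begin{equation}\label{eq:F}
\min_{w}\ F_\lambda(w):=\ell(Z_L)+\frac{\lambda}{2}\sum_{l=1}^L\gamma_l\left(\|W_l\|_F^2+\|b_l\|^2\right),
\end{equation}
where
\[
H_0=X,\qquad Z_l=W_lH_{l-1}+b_l\one^T\ \ (l\le L),\qquad H_l=\sigma(Z_l)\ \ (l<L).
\]
Here $L\ge2$ is the depth, $X\in\R^{d_0\times n}$ holds the $n$ inputs, and $w$ collects the weights $W_l\in\R^{d_l\times d_{l-1}}$ and biases $b_l\in\R^{d_l}$. The activation $\sigma$ acts entrywise. The function $\ell$ is the squared loss $\frac12\|Z_L-Y\|_F^2$ or a cross-entropy loss (binary logistic or softmax). The numbers $\gamma_l>0$ are fixed, and $\lambda>0$ is the weight decay parameter. Standard weight decay is the case $\gamma_1=\dots=\gamma_L=1$.

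Let $\W_\lambda$ be the set of critical points of $F_\lambda$. The \emph{error bound} is the inequality
\begin{equation}\label{eq:eb}
\dist(w,\W_\lambda)\le\kappa\|\nabla F_\lambda(w)\|
\end{equation}
for $w$ near $\W_\lambda$. It is a standard route to linear convergence \cite{LT}. At a local minimizer of a $C^2$ function it is equivalent to the Polyak--\L ojasiewicz (P\L) inequality and to quadratic growth \cite{RB}. Analyticity alone gives a \L ojasiewicz inequality with an unknown exponent, and hence only a sublinear rate.

Chen, Jiang and Wang \cite{CJW} proved \eqref{eq:eb} at all critical points of regularized deep \emph{linear} networks. They assume whitened data, no biases and a width condition, and they exclude finitely many values of the product of the regularization parameters. On the basis of experiments with general inputs, biases, and ReLU, leaky ReLU and tanh activations, they conjectured that the error bound holds for more general deep networks. Later work has computed \L ojasiewicz exponents for matrix factorization and linear networks \cite{JO,ERA}, and has shown that regularized deep matrix factorization has a unique end-to-end minimizer for almost every target \cite{KP}. These results rest on the multilinear structure of the model. For nonlinear networks, P\L\ inequalities are known for the unregularized loss near suitable initializations in the interpolating regime \cite{LZB,Cha}. They do not describe the other critical points, and they do not apply to \eqref{eq:F}, whose minimizers in general do not interpolate.

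A stronger property is that $F_\lambda$ is a \emph{Morse function}, meaning that its Hessian is nonsingular at every critical point. Without regularization this fails for overparameterized networks \cite{Coo}. Poggio et al.\ \cite{Pog} suggested that weight decay removes the degeneracy. Mehta et al.\ \cite{MCTH} for linear networks, and Bottman, Cooper and Lerario \cite{BCL} for all smooth networks, obtained nondegeneracy after giving \emph{each scalar weight} its own generic regularization coefficient. For standard weight decay, the authors of \cite{BCL} showed that linear networks do not become Morse. They conjectured that nonlinear networks with enough data do, and asked which functions become Morse for all but finitely many $\lambda$. Earlier, Sontag \cite{Son} had proved finiteness results for the critical points of unregularized shallow tanh networks with generic data. To our knowledge, both conjectures have remained open for deep networks with any of the usual nonlinear activations.

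The difficulty is that a single parameter $\lambda$ is too little for a transversality argument. For example, $(\|w\|^2-1)^2+\lambda\|w\|^2$ has a sphere of minimizers for every small $\lambda$. Perturbing the labels does not resolve this when there are more weights than labels, since it does not act on the directions that leave the outputs unchanged. Moreover, critical points with duplicated or vanishing neurons persist under all such perturbations.

We prove both conjectures for a class of activations that includes tanh and the sigmoid, with no condition on the depth, the widths or the data (Theorems~\ref{thm:crit} and~\ref{thm:eb}). The idea is as follows. If the values of the activations are regarded as known, then backpropagation determines the weights of a critical point layer by layer. At a degenerate critical point it also determines $\lambda$, up to finitely many choices. Along a curve of degenerate critical points, the input of every neuron would therefore be an algebraic function of the outputs of the neurons. A transcendence argument in the style of Ax \cite{Ax} and Rosenlicht \cite{Ros} shows that no such curve exists. A version with several parameters, based on the Ax--Schanuel theorem, shows that the trained tanh network is unique for almost all labels (Theorem~\ref{thm:unique}). The Ax--Schanuel theorem has recently been used for a different purpose, interpolation by attention networks, by Marcotte and Bruna \cite{MB}. Finally, we show that some restriction on the activation is necessary (Proposition~\ref{prop:counter}).

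\smallskip
\noindent{\bf Notation.} We write $[m]=\{1,\dots,m\}$, $\one$ for a vector of ones, $e_1$ for a first standard basis vector, and $\odot$ for the entrywise product. Analytic means real analytic. For analytic functions $f_1,\dots,f_m$ on a connected open set, $\R(f_1,\dots,f_m)$ is the field they generate, and $\trdeg$ is the transcendence degree over $\R$. \emph{Definable} means definable in the o-minimal structure $\R_{\rm an,exp}$; see Appendix~\ref{app:aux}.

\smallskip
\noindent{\bf Organization.} Section~\ref{sec:main} states the results, Section~\ref{sec:proof} proves the three theorems, and Section~\ref{sec:con} concludes. The appendices contain the counterexamples, the analysis of gradient descent, and the two classical results that we use.

\section{Main Results}\label{sec:main}

The first two theorems hold for more general architectures than \eqref{eq:F}. Let $w=(w_1,\dots,w_L)\in\R^p$, where $w_l$ holds the parameters of layer $l$. Let the vector $z_l$ list the pre-activations of layer $l$ on all samples. We assume that
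\begin{equation}\label{eq:net}
z_l=A_l(h_{<l})\,w_l+c_l(h_{<l})\ \ (l\le L),\qquad h_l=\sigma_l(z_l)\ \ (l<L),
\end{equation}
where $h_{<l}=(h_1,\dots,h_{l-1})$. The matrix $A_l$ and the vector $c_l$ are analytic semialgebraic functions on an open semialgebraic set $\Omega_l$ that contains every value of $h_{<l}$. In particular, $A_1$ and $c_1$ are constant. The inputs are absorbed into these functions. Besides fully connected networks with or without biases, \eqref{eq:net} covers convolutions, average pooling, residual blocks $x\mapsto x+\sigma(Wx+b)$, and batch or layer normalization of the activations (with a positive stabilizing constant and no trainable parameters). The objective is
\[
F_\lambda(w)=\ell(z_L)+\frac\lambda2\sum_{l=1}^L\gamma_l\|w_l\|^2=:\ell(z_L)+\frac\lambda2\,w^T\Gamma w,
\]
with $\ell$ as in \eqref{eq:F}. Since $\ell\ge0$, the sublevel sets of $F_\lambda$ are compact and $\W_\lambda\neq\emptyset$.

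\subsection{Structure of the Critical Point Set}

Our assumptions concern only the activations.

\begin{assumption}\label{AS:1}
Each activation $\sigma:\R\to\R$ is analytic and satisfies the following conditions:\\
(a) there is no nonzero polynomial $P$ with $P(z,\sigma(z))\equiv0$;\\
(b) there is a nonzero polynomial $Q$ with $Q(\sigma(z),\sigma'(z))\equiv0$.
\end{assumption}

\begin{assumption}\label{AS:2}
Each activation is definable.
\end{assumption}

Both assumptions hold for tanh, where $\sigma'=1-\sigma^2$, for the sigmoid, where $\sigma'=\sigma-\sigma^2$, and for the exponential. The sine satisfies Assumption~\ref{AS:1} only. The class also contains smooth convex approximations of ReLU. Let $\sigma$ be the inverse of the map $h\mapsto h+\log\frac{h}{1+h}$ on $(0,\infty)$. Then $\sigma'=(\sigma^2+\sigma)/(\sigma^2+\sigma+1)$, $\sigma(z)\sim e^z$ as $z\to-\infty$, and $0<\sigma(z)-\max\{z,0\}<1$. Hence $\epsilon\sigma(z/\epsilon)$ satisfies both assumptions and is uniformly within $\epsilon$ of ReLU.

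Define the set of degenerate pairs and the set of exceptional parameters by
\begin{align*}
\D&:=\{(\lambda,w)\in(0,\infty)\times\R^p:\ \nabla F_\lambda(w)=0,\ \det\nabla^2F_\lambda(w)=0\},\\
\Lambda&:=\{\lambda>0:\ (\lambda,w)\in\D\text{ for some }w\}.
\end{align*}

\begin{thm}[Nondegeneracy of critical points]\label{thm:crit}
Consider any network \eqref{eq:net} and any data, and let Assumption~\ref{AS:1} hold.\\
(i) Every compact subset of $(0,\infty)\times\R^p$ contains finitely many points of $\D$, so $\Lambda$ is countable. For every $\lambda>0$, every bounded set contains finitely many points of $\W_\lambda$.\\
(ii) If Assumption~\ref{AS:2} also holds, then $\D$ is finite and $\W_\lambda$ is finite for every $\lambda>0$. In particular, $F_\lambda$ is a Morse function for all but finitely many $\lambda>0$.
\end{thm}

The data need not be generic. Inputs may be repeated or symmetric, and the number of weights may exceed the number of samples by any amount. Condition (a) cannot be dropped, because the identity satisfies (b) and linear networks have continua of minimizers \cite{BCL,CJW}.

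\subsection{Error Bound for Deep Nonlinear Networks}

Exceptional parameters do occur. For $F_\lambda(a,u)=\frac12(a\tanh u-y)^2+\frac\lambda2(a^2+u^2)$, the Hessian at the critical point $0$ has eigenvalues $\lambda\pm y$, so $|y|\in\Lambda$ when $y\ne0$. The exceptional parameters are exactly those at which the error bound fails.

\begin{thm}[Error bound]\label{thm:eb}
Let Assumption~\ref{AS:1} hold. If $\lambda\notin\Lambda$, then for every bounded set $B\subset\R^p$ there is $\kappa>0$ such that
\[
\dist(w,\W_\lambda)\le\kappa\|\nabla F_\lambda(w)\|\qquad\text{for all }w\in B.
\]
If $\lambda\in\Lambda$, there is a critical point in no neighborhood of which such an inequality holds.
\end{thm}

Under Assumption~\ref{AS:2} the set $\W_\lambda$ is finite, so $B$ may be any $\epsilon$-neighborhood of it. This is the form of the error bound in \cite{CJW}, again with finitely many exceptional parameters. The consequences for training are proved in Appendix~\ref{app:gd}.

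\begin{coro}\label{coro:gd}
Let Assumption~\ref{AS:1} hold and let $\lambda\notin\Lambda$.\\
(i) {\bf (Local geometry)} Near each $w^*\in\W_\lambda$, we have $\|\nabla F_\lambda(w)\|^2\ge\mu|F_\lambda(w)-F_\lambda(w^*)|$ for some $\mu>0$. Either $F_\lambda$ is strongly convex near $w^*$, or $\nabla^2F_\lambda(w^*)$ has a negative eigenvalue.

\noindent Moreover, for each bounded set $B$ there is $\eta_0>0$ such that the following statements hold for the iterates $w^{k+1}=w^k-\eta\nabla F_\lambda(w^k)$ with $0<\eta<\eta_0$.\\
(ii) {\bf (Linear convergence)} For every $w^0\in B$, the iterates converge R-linearly to a critical point.\\
(iii) {\bf (Uniform complexity)} There is $C>0$ such that, for all $w^0\in B$ and $0<\epsilon\le1/2$, at most $C\log(1/\epsilon)$ iterates satisfy $\|\nabla F_\lambda(w^k)\|>\epsilon$.\\
(iv) {\bf (Typical limit)} For almost every $w^0\in B$, the limit is a strict local minimizer with positive definite Hessian.
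\end{coro}

One might expect Theorem~\ref{thm:eb} to hold for every nonlinear activation, or at least for every transcendental analytic one. The next result, proved in Appendix~\ref{app:counter}, shows that it does not. In particular, condition (b) cannot be dropped.

\begin{prop}\label{prop:counter}
For each of the activations ReLU, softplus, SiLU and GELU, there are a two-layer network, a data set and a nonempty open interval $I\subset(0,\infty)$ such that, with the squared loss and standard weight decay, the error bound fails at a global minimizer for every $\lambda\in I$. The ReLU network has biases, and the other three do not.
\end{prop}

\subsection{Uniqueness of the Trained Network}

Consider Problem~\eqref{eq:F} with $\sigma=\tanh$. Let $P_1,\dots,P_{L-1}$ be signed permutation matrices, and let $P_0$ and $P_L$ be identity matrices. The substitution $W_l\mapsto P_lW_lP_{l-1}^T$, $b_l\mapsto P_lb_l$ replaces $Z_l$ by $P_lZ_l$. It preserves $F_\lambda$ and the function computed by the network. We call two parameter vectors \emph{equivalent} if they are related in this way.

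\begin{thm}[Uniqueness]\label{thm:unique}
Consider Problem~\eqref{eq:F} with $\sigma=\tanh$ and the squared loss. Fix any depth, widths, inputs $X$ and parameters $\lambda,\gamma_1,\dots,\gamma_L>0$. There is a closed set $\mathcal N\subset\R^{d_L\times n}$ of Lebesgue measure zero such that the following statements hold for every $Y\notin\mathcal N$.\\
(i) All critical points are nondegenerate, so the error bound holds.\\
(ii) Any two critical points with the same objective value are equivalent.\\
(iii) The global minimizer is unique up to equivalence, and locally it can be chosen as an analytic function of $Y$.
\end{thm}

Thus, however wide the network is, minimizing \eqref{eq:F} determines its prediction at \emph{every} input, and this prediction is stable under small changes of the labels. Identifiability theorems such as \cite{Fef} recover the weights from the function on the whole input space. They do not apply here, since the loss sees only $n$ inputs and many different networks can agree on them. Theorem~\ref{thm:unique} is a nonlinear counterpart of the uniqueness theorem in \cite{KP}.

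\section{Proofs of the Main Results}\label{sec:proof}

We prove Theorem~\ref{thm:crit} in Section~\ref{sub:crit}, Theorem~\ref{thm:eb} in Section~\ref{sub:eb}, and Theorem~\ref{thm:unique} in Section~\ref{sub:unique}.

\subsection{Analysis of the Critical Point Set}\label{sub:crit}

For a cross-entropy loss we add the activation $\sigma_L=\exp$ and put $h_L=\exp(z_L)$. The gradient and Hessian of $\ell$ are then rational functions of $h_L$ without poles on the positive orthant. For the squared loss we add nothing. Index by $a\in[m]$ all scalar pre-activations to which an activation is applied, and write
\[
h_a=\sigma_a(z_a),\qquad h'_a=\sigma'_a(z_a),\qquad h''_a=\sigma''_a(z_a).
\]
These form vectors $h(w),h'(w),h''(w)\in\R^m$. In this subsection the subscripts $l,j$ refer to layers, and $a,b,e$ refer to scalar entries. Every $\sigma_a$ satisfies Assumption~\ref{AS:1}.

By that assumption, $\sigma'_a$ is algebraic over $\R(\sigma_a)$. Differentiating its minimal equation gives $\sigma''_a\in\R(\sigma_a,\sigma'_a)$, so $\sigma''_a$ is algebraic over $\R(\sigma_a)$ as well. Clear denominators and common factors in the two minimal polynomials. This gives polynomials $Q_{a,1},Q_{a,2}$ with
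\begin{equation}\label{eq:Q}
Q_{a,1}(\sigma_a,\sigma'_a)\equiv0,\qquad Q_{a,2}(\sigma_a,\sigma''_a)\equiv0,
\end{equation}
such that neither $Q_{a,1}(s,\cdot)$ nor $Q_{a,2}(s,\cdot)$ is the zero polynomial for any $s\in\R$.

The first lemma says that the activations determine a degenerate pair up to finitely many choices.

\begin{lemma}\label{lem:frozen}
There is a semialgebraic set $\mathcal S\subset\R^m\times(0,\infty)\times\R^p$ that contains $(h(w),\lambda,w)$ for every $(\lambda,w)\in\D$ and has a finite fiber over every $h\in\R^m$.
\end{lemma}

\begin{proof}
Regard $\xi=(h,h',h'')$ as a variable independent of $w$. Let it range over the semialgebraic set $\Xi$ given by the conditions
\[
h_{<l}\in\Omega_l\ \ (2\le l\le L),\qquad Q_{a,1}(h_a,h'_a)=Q_{a,2}(h_a,h''_a)=0\ \ (a\in[m]),
\]
together with $h_L>0$ in the cross-entropy case. The set $\Xi$ contains $\xi(w):=(h(w),h'(w),h''(w))$ for every $w$, and it has finitely many points over each $h$.

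Define $\delta_L(\xi,w)$ to be $A_Lw_L+c_L-y$ for the squared loss with label vector $y$. For a cross-entropy loss, define it to be $\nabla\ell$ written as a function of $h_L$. Then set
\[
\delta_l:=h'_l\odot\sum_{j>l}\Big(\frac{\partial(A_jw_j+c_j)}{\partial h_l}\Big)^{T}\delta_j\ \ (l<L),\qquad G_l:=A_l^T\delta_l\ \ (l\le L).
\]
These are the backpropagation formulas, so $G=(G_1,\dots,G_L)$ satisfies
\[
\nabla F_\lambda(w)=G(\xi(w),w)+\lambda\Gamma w.
\]
A second application of the chain rule gives a matrix $M(\xi,w)$ with
\[
\nabla^2F_\lambda(w)=M(\xi(w),w)+\lambda\Gamma.
\]
Derivatives of analytic semialgebraic functions are semialgebraic. Hence $G$ and $M$ are semialgebraic on $\Xi\times\R^p$, and they are polynomial in $w$ for fixed $\xi$.

Fix $\xi\in\Xi$. For $l<L$, the block $G_l$ depends only on $w_{l+1},\dots,w_L$. The last block has the form $G_L=Sw_L+g$, where $g$ is constant and $S$ is $A_L^TA_L$ or $0$. For every $\lambda>0$, the system $G(\xi,w)+\lambda\Gamma w=0$ therefore has exactly one solution $\hat w(\lambda)$, namely
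\[
\hat w_L=-(S+\lambda\gamma_LI)^{-1}g,\qquad \hat w_l=-\frac{G_l(\xi,\hat w_{l+1},\dots,\hat w_L)}{\lambda\gamma_l}\quad(l=L-1,\dots,1).
\]
This solution is rational in $\lambda$ and tends to $0$ as $\lambda\to\infty$. Consequently,
\[
\lambda^{-p}\det\big(M(\xi,\hat w(\lambda))+\lambda\Gamma\big)\to\det\Gamma>0\qquad(\lambda\to\infty).
\]
The determinant is thus a nonzero rational function of $\lambda$, and it has finitely many zeros. We have shown that the semialgebraic set
\[
\{(\xi,\lambda,w)\in\Xi\times(0,\infty)\times\R^p:\ G(\xi,w)+\lambda\Gamma w=0,\ \det(M(\xi,w)+\lambda\Gamma)=0\}
\]
has finite fibers over $\xi$. Its projection to the coordinates $(h,\lambda,w)$ is the required set $\mathcal S$.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $\mathcal A\subset\R^m\times\R$ be semialgebraic with finite fibers over $\R^m$. If $(h,z):I\to\mathcal A$ is analytic on an open interval $I$, then $z$ is algebraic over $\R(h_1,\dots,h_m)$.
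\end{lemma}

\begin{proof}
Write $\mathcal A$ as a finite union of sets $\{P=0,P_1>0,\dots,P_r>0\}$ with polynomials $P,P_i$. One of these sets contains $(h(t),z(t))$ for uncountably many $t$. For its polynomial $P$, analyticity gives $P(h,z)\equiv0$ on $I$. At any of those values of $t$ the polynomial $P(h(t),\cdot)$ is nonzero, since otherwise the fiber over $h(t)$ would contain an interval. Hence $P(h,\cdot)$ is a nonzero polynomial over $\R(h_1,\dots,h_m)$.
\end{proof}

The next lemma is where the transcendence of the activations is used. For the exponential, tanh and the sigmoid it follows from Ax's theorem (Fact~\ref{fact:ax}). We give a direct proof for the whole class. Step~2 is Ax's argument that a linear dependence among certain closed differential forms descends to the constants \cite{Ax,Ros}.

\begin{lemma}\label{lem:trans}
Let $\sigma_1,\dots,\sigma_m$ satisfy Assumption~\ref{AS:1}, let $z_1,\dots,z_m$ be scalar analytic functions on an open interval $I$, and let $h_a=\sigma_a(z_a)$. If every $z_a$ is algebraic over $\R(h_1,\dots,h_m)$, then every $z_a$ is constant.
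\end{lemma}

\begin{proof}
Let $\mathbb M$ be the fraction field of the ring of analytic functions on $I$, and denote differentiation in $\mathbb M$ by a dot. Let $\K\subset\mathbb M$ be the field of elements that are algebraic over $\R(h_1,\dots,h_m)$. Suppose that some $z_a$ is not constant. Then $h_a$ is not constant, so it is transcendental over $\R$. After renumbering, $h_1,\dots,h_k$ is a transcendence basis of $\K$, with $k\ge1$.

The partial derivatives $\partial_1,\dots,\partial_k$ of $\R(h_1,\dots,h_k)$ extend uniquely to commuting derivations of $\K$. By the same uniqueness,
\begin{equation}\label{eq:chain}
\dot f=\sum_{b=1}^k(\partial_bf)\,\dot h_b\qquad\text{for all }f\in\K.
\end{equation}
For $a\in[k]$ put $q_a=1/\sigma'_a(z_a)$, so that $\dot z_a=q_a\dot h_a$. By \eqref{eq:Q}, $q_a$ is algebraic over $\R(h_a)$. Hence $\partial_bq_a=0$ for $b\ne a$.

\emph{Step 1: a singular matrix.} Define $J\in\K^{k\times k}$ by $J_{aa}=\partial_az_a-q_a$ and $J_{ab}=\partial_bz_a$ for $b\ne a$. The preceding remarks give
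\begin{equation}\label{eq:J}
\sum_{b=1}^kJ_{ab}\dot h_b=0,\qquad \partial_eJ_{ab}=\partial_bJ_{ae}\qquad(a,b,e\in[k]).
\end{equation}
Since $\dot h_1\neq0$, the matrix $J$ is singular. Choose a nonzero $\nu\in\K^k$ of minimal support with $\nu^TJ=0$. After renumbering and scaling, $\nu_1=1$.

\emph{Step 2: the vector $\nu$ is constant.} Differentiating $\nu^TJ=0$ and using the second identity in \eqref{eq:J}, we get
\[
\sum_a(\partial_e\nu_a)J_{ab}=-\sum_a\nu_a\partial_eJ_{ab}=-\sum_a\nu_a\partial_bJ_{ae}=\sum_a(\partial_b\nu_a)J_{ae}.
\]
Multiply by $\dot h_e$ and sum over $e$. By \eqref{eq:chain} and the first identity in \eqref{eq:J}, the result is $\dot\nu^TJ=0$. The vector $\dot\nu$ is supported in $\operatorname{supp}(\nu)\setminus\{1\}$. By minimality, the rows of $J$ with these indices are linearly independent over $\K$, and hence over $\mathbb M$. Thus $\dot\nu=0$, that is, $\nu\in\R^k$. The first entry of $\nu^TJ=0$ now says that $f:=\sum_{a\le k}\nu_az_a\in\K$ satisfies $\partial_1f=q_1$.

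\emph{Step 3: reduction to one activation.} Let $\K_1=\R(h_1,q_1)$ and $\K_2=\K_1(h_2,\dots,h_k)$. Both fields are stable under $\partial_1$, and $h_2,\dots,h_k$ are algebraically independent over $\K_1$. The trace of the finite extension $\K_2(f)/\K_2$ commutes with $\partial_1$. Dividing the trace of $f$ by the degree of the extension, we obtain $g\in\K_2$ with $\partial_1g=q_1$.

Write $g$ as a quotient of polynomials in $h_2,\dots,h_k$ over $\K_1$, and substitute for these variables real numbers at which the denominator is nonzero. This substitution commutes with $\partial_1$, so it yields $g_0\in\K_1$ with $\partial_1g_0=q_1$. By \eqref{eq:chain}, $\dot g_0=q_1\dot h_1=\dot z_1$. Hence $z_1\in\K_1$, and $P(z_1,\sigma_1(z_1))\equiv0$ for some nonzero polynomial $P$. The range of $z_1$ contains an interval, so $P(z,\sigma_1(z))\equiv0$ on $\R$. This contradicts Assumption~\ref{AS:1}(a).
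\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We first show that every analytic arc $t\mapsto(\lambda(t),w(t))$ in $\D$ is constant. By \eqref{eq:net}, each pre-activation $z_a$ is a semialgebraic function of $(h,w)$. By Lemma~\ref{lem:frozen}, the analytic arc $(h(w(t)),z_a(w(t)))$ therefore lies in a semialgebraic set with finite fibers over $\R^m$. Lemma~\ref{lem:alg} shows that every $z_a(w(t))$ is algebraic over the field generated by the entries of $h(w(t))$. By Lemma~\ref{lem:trans}, every $z_a(w(t))$ is constant, and so is $h(w(t))$. Thus $(\lambda(t),w(t))$ stays in one fiber of $\mathcal S$. This fiber is finite, so the arc is constant.

Next, every analytic arc in $\W_\lambda$ is constant. Indeed, a nondegenerate critical point is isolated, so a nonconstant arc in $\W_\lambda$ would give a nonconstant arc in $\D$.

The sets $\D$ and $\W_\lambda$ are zero sets of analytic maps, so their intersections with compact boxes are definable. Under Assumption~\ref{AS:2}, the whole sets are definable. By Fact~\ref{fact:omin}(i), a definable set that contains no nonconstant analytic arc is finite. This proves (i) and (ii).
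\end{proof}

\subsection{Proof of the Error Bound}\label{sub:eb}

\begin{proof}[Proof of Theorem~\ref{thm:eb}]
Let $\lambda\notin\Lambda$, and let $S$ be a nonempty sublevel set of $F_\lambda$ that contains $B$. It is compact and contains a global minimizer. By Theorem~\ref{thm:crit}, the set $\mathcal C:=\W_\lambda\cap S$ is finite and nonempty. Let $s>0$ be the least singular value of the Hessians at the points of $\mathcal C$. By Taylor's theorem, $\|\nabla F_\lambda(w)\|\ge\frac s2\|w-w^*\|$ on an open ball around each $w^*\in\mathcal C$. On the compact remainder of $S$, the gradient is bounded away from zero and the distance to $\mathcal C$ is bounded. Hence there is $\kappa>0$ with
\begin{equation}\label{eq:ebS}
\dist(w,\W_\lambda)\le\dist(w,\mathcal C)\le\kappa\|\nabla F_\lambda(w)\|\qquad\text{for all }w\in S.
\end{equation}

Now let $(\lambda,w^*)\in\D$, and let $v$ be a unit vector in the kernel of $\nabla^2F_\lambda(w^*)$. By Theorem~\ref{thm:crit}, $w^*$ is isolated in $\W_\lambda$. For small $t$ we therefore have $\dist(w^*+tv,\W_\lambda)=|t|$, while $\|\nabla F_\lambda(w^*+tv)\|=O(t^2)$.
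\end{proof}

\subsection{Analysis of Uniqueness}\label{sub:unique}

Throughout this subsection we work in the setting of Theorem~\ref{thm:unique}. Put $\lambda_l=\lambda\gamma_l$ and $N=d_Ln$, and write $F(w;Y)$ for the objective.

\subsubsection{Preliminary Results}

For arbitrary $R\in\R^{d_L\times n}$ and $H=(H_1,\dots,H_{L-1})$ with $H_l\in\R^{d_l\times n}$, put $H_0=X$ and define
\begin{align}
&\Delta_L=R,\qquad\Delta_l=\lambda_{l+1}^{-1}\,(\one\one^T-H_l\odot H_l)\odot(H_l\Delta_{l+1}^T\Delta_{l+1})\quad(l<L),\label{eq:Delta}\\
&K_l=\lambda_l^{-1}(H_{l-1}^TH_{l-1}+\one\one^T),\qquad\Phi_l=\Delta_lK_l\quad(l\le L).\label{eq:Phi}
\end{align}
These are polynomial functions of $(R,H)$. Note that $\Delta_l$ depends only on $R,H_l,\dots,H_{L-1}$, and that $\Phi_l(0,H)=0$.

\begin{lemma}\label{lem:poly}
Let $w$ be a critical point of $F(\cdot\,;Y)$ with hidden activations $H$ and residual $R=Y-Z_L$. Then
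\begin{equation}\label{eq:crit}
W_l=\lambda_l^{-1}\Delta_lH_{l-1}^T,\qquad b_l=\lambda_l^{-1}\Delta_l\one,\qquad Z_l=\Phi_l(R,H),\qquad Y=R+RK_L(H).
\end{equation}
Moreover, $\det\nabla^2F(w;Y)=D(R,H)$ for a polynomial $D$ that does not depend on $w$ or $Y$ and satisfies $D(0,H)>0$ for all $H$.
\end{lemma}

\begin{proof}
Let $E_l$ be minus the gradient of the squared loss with respect to $Z_l$. Then $E_L=R$ and $E_l=(\one\one^T-H_l\odot H_l)\odot(W_{l+1}^TE_{l+1})$. Criticality means that $\lambda_lW_l=E_lH_{l-1}^T$ and $\lambda_lb_l=E_l\one$. Downward induction gives $E_l=\Delta_l$, and \eqref{eq:crit} follows.

Let $J$ be the Jacobian of $Z_L$ with respect to $w$. Then
\[
\nabla^2F=J^TJ+\lambda\Gamma-\sum_{j,i}R_{ji}\nabla^2(Z_L)_{ji}.
\]
The entries of $J$ and of $\nabla^2(Z_L)_{ji}$ are polynomials in $(w,H)$. Substituting \eqref{eq:crit} for $w$ and taking the determinant defines $D$. At $R=0$ the matrix is $J^TJ+\lambda\Gamma$, which is positive definite.
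\end{proof}

A \emph{branch} is an analytic map $w:U\to\R^p$ on an open ball $U\subset\R^{d_L\times n}$ such that $w(Y)$ is a critical point of $F(\cdot\,;Y)$ for every $Y\in U$. The next lemma shows that, in any polynomial identity along branches, the residual can be varied independently of the activations.

\begin{lemma}\label{lem:decouple}
Let $w$ and $\tilde w$ be branches on $U$, possibly equal, with the same residual $R(Y)$. Let $z(Y)$ list all hidden pre-activations of both branches. There is a linear subspace $\T\supset z(U)$ such that, for every real polynomial $P$,
\begin{equation}\label{eq:transfer}
P\big(R(Y),\tanh z(Y)\big)\equiv0\text{ on }U\quad\Longrightarrow\quad P(R,\tanh\tau)=0\ \text{ for all }R\in\R^{d_L\times n},\ \tau\in\T.
\end{equation}
\end{lemma}

\begin{proof}
Among the entries of $z$, choose a basis of their $\mathbb Q$-span modulo constants. Dividing this basis by a common denominator gives functions $u=(u_1,\dots,u_k)$ such that
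\[
z=z_0+Cu
\]
for a constant vector $z_0$ and an integer matrix $C$. We allow $k=0$. For $v\in\R^k$ we have $\tanh(z_0+Cv)=\Theta(e^{v_1},\dots,e^{v_k})$, where $\Theta$ is a real rational map without poles on the positive orthant. By \eqref{eq:crit}, the entries of $z$ and $Y$ are polynomials in $R$ and $\tanh z$. Hence
\begin{equation}\label{eq:fields}
\R(u,Y,e^u)\subset\R(R,e^u).
\end{equation}

Adjoin coordinates $y_1,\dots,y_q$ of $Y$ to $u$, so as to obtain a basis modulo constants of the $\mathbb Q$-span of $u$ and all coordinates of $Y$. The Jacobian of $(u,y_1,\dots,y_q)$ has rank $N$. By Fact~\ref{fact:ax}, these functions and their exponentials generate a field of transcendence degree at least $k+q+N$. Discarding $e^{y_1},\dots,e^{y_q}$ gives $\trdeg\R(u,Y,e^u)\ge k+N$. The right side of \eqref{eq:fields} has exactly $k+N$ generators. Therefore the entries of $R(Y)$ and $e^{u(Y)}$ are algebraically independent.

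If $P(R(Y),\tanh z(Y))\equiv0$, it follows that $P(R,\Theta(x))$ is the zero rational function of $(R,x)$. This proves \eqref{eq:transfer} for the affine space $\T=z_0+C\R^k$.

It remains to show that $0\in\T$. Let $\psi$ be an affine function that vanishes on $\T$. By \eqref{eq:crit}, $z(Y)=\Psi(R(Y),\tanh z(Y))$ for a polynomial map $\Psi$ with $\Psi(0,\cdot)=0$. Apply \eqref{eq:transfer} to $P=\psi\circ\Psi$ and take $R=0$. This gives $\psi(0)=0$. Since $\psi$ was arbitrary, $0\in\T$.
\end{proof}

\begin{prop}\label{prop:rigid}
Two branches on $U$ with the same residual are equivalent at every $Y\in U$.
\end{prop}

\begin{proof}
Take $\T$ from Lemma~\ref{lem:decouple}. Write its points as $(\zeta,\tilde\zeta)$, with blocks $\zeta_l,\tilde\zeta_l\in\R^{d_l\times n}$ for $l<L$. Put $H=\tanh\zeta$ and $\tilde H=\tanh\tilde\zeta$. By \eqref{eq:crit} and \eqref{eq:transfer}, the following principle holds.
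\begin{quote}
$(*)$ A linear relation among the entries of $(\zeta,\tilde\zeta)$ that holds on $\T$ remains true, for all $R$ and all points of $\T$, when every $\zeta_l$ is replaced by $\Phi_l(R,H)$ and every $\tilde\zeta_l$ by $\Phi_l(R,\tilde H)$.
\end{quote}
We may apply a fixed signed permutation to one layer of $\tilde w$ and replace $\T$ by its image. Since tanh is odd, this preserves \eqref{eq:transfer} and $(*)$.

We use downward induction on $l$, with the hypothesis
\[
(I_l)\qquad H_l^TH_l=\tilde H_l^T\tilde H_l\ \text{ on }\T,\qquad\text{and}\qquad\zeta_j=\tilde\zeta_j\not\equiv0\ \text{ on }\T\ \text{ for }l<j<L.
\]
The last identity in \eqref{eq:crit}, together with \eqref{eq:transfer}, gives $RK_L(H)=RK_L(\tilde H)$ for all $R$. Hence $(I_{L-1})$ holds.

Assume $(I_l)$. If $\zeta_l\equiv0$ on $\T$, then also $\tilde\zeta_l\equiv0$. By \eqref{eq:Delta} and \eqref{eq:crit}, both branches then have $\Delta_j=0$ and $Z_j=0$ for all $j\le l$. All their hidden pre-activations agree, and the induction stops. So suppose that $\zeta_l\not\equiv0$.

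\emph{Step 1: matching the neurons on the first sample.} Let $\alpha_i$ and $\tilde\alpha_i$, for $i\in[d_l]$, be the entries of $\zeta_le_1$ and $\tilde\zeta_le_1$. They are linear forms on $\T$. The $(1,1)$ entry of the first identity in $(I_l)$ reads
\[
\sum_i\tanh^2\alpha_i=\sum_i\tanh^2\tilde\alpha_i.
\]
All odd Taylor coefficients of tanh are nonzero. Hence all Taylor coefficients of $\tanh^2=1-\tanh'$ of positive even order are nonzero. Comparing homogeneous parts gives $\sum_i\alpha_i^{2q}=\sum_i\tilde\alpha_i^{2q}$ for every $q\ge1$. By Newton's identities, $\prod_i(t-\alpha_i^2)=\prod_i(t-\tilde\alpha_i^2)$. The polynomial functions on $\T$ form an integral domain, so the $\alpha_i$ and the $\tilde\alpha_i$ agree up to order and signs. After a signed permutation of layer $l$ of $\tilde w$, which preserves $(I_l)$, we have $\zeta_le_1=\tilde\zeta_le_1$ on $\T$. By $(*)$,
\begin{equation}\label{eq:first}
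\Phi_l(R,H)e_1=\Phi_l(R,\tilde H)e_1\qquad\text{for all }R\text{ and all points of }\T.
\end{equation}

\emph{Step 2: matching the neurons on all samples.} Take $R=e_1r^T$ with $r\in\R^n$, and scale the point of $\T$ by $\epsilon$. Downward induction in \eqref{eq:Delta} gives, as $\epsilon\to0$,
\begin{equation}\label{eq:expand}
\Delta_j\big(e_1r^T,\tanh(\epsilon\zeta)\big)=\epsilon^{n_j}\big(v_jr^T+O(\epsilon)\big),
\end{equation}
where
\[
n_L=0,\quad v_L=e_1,\qquad n_j=2n_{j+1}+1,\quad v_j=\lambda_{j+1}^{-1}\|v_{j+1}\|^2\,\zeta_jr.
\]
The same expansion holds for $\tilde\zeta$, with vectors $\tilde v_j$. By $(I_l)$, $\tilde v_j=v_j$ for $j>l$. At $\epsilon=0$, the matrices $K_l$ of the two networks take a common value $K^0$. It equals $\lambda_l^{-1}\one\one^T$ if $l\ge2$ and $\lambda_1^{-1}(X^TX+\one\one^T)$ if $l=1$. In both cases $K^0e_1\neq0$. The coefficient of $\epsilon^{n_l}$ in \eqref{eq:first} gives
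\[
\|v_{l+1}\|^2\,(r^TK^0e_1)\,(\zeta_l-\tilde\zeta_l)r=0\qquad\text{on }\R^n\times\T.
\]
The first factor is a nonzero polynomial because $\zeta_j\not\equiv0$ for $l<j<L$. The second factor is nonzero as well. Hence $\zeta_l=\tilde\zeta_l$ on $\T$. If $l=1$, the induction stops.

\emph{Step 3: passing to the previous layer.} We now have $\Delta_l(R,H)=\Delta_l(R,\tilde H)$. Applying $(*)$ to $\zeta_l=\tilde\zeta_l$ gives
\begin{equation}\label{eq:K}
\Delta_l(R,H)\big(K_l(H)-K_l(\tilde H)\big)=0\qquad\text{for all }R\text{ and all points of }\T.
\end{equation}
Fix a point of $\T$ at which $\zeta_j\ne0$ for $l\le j<L$. Such points are dense in $\T$. Suppose that the analytic function $\epsilon\mapsto K_l(\tanh(\epsilon\zeta))-K_l(\tanh(\epsilon\tilde\zeta))$ is not identically zero, and let $E$ be its first nonzero Taylor coefficient at $0$. By \eqref{eq:expand} and \eqref{eq:K}, $v_lr^TE=0$ for all $r$. Since $v_l\neq0$ for a dense set of $r$, we get $E=0$, a contradiction. Taking $\epsilon=1$ and using density, we obtain $K_l(H)=K_l(\tilde H)$ on $\T$. This proves $(I_{l-1})$.

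When the induction stops, the two branches have the same residual and, after the signed permutations made above, the same hidden activations. By \eqref{eq:crit}, they then have the same weights and biases.
\end{proof}

\subsubsection{Proof of the Uniqueness Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\mathcal N_1$ be the set of $Y$ for which $F(\cdot\,;Y)$ has a degenerate critical point. Let $\mathcal N_2$ be the set of $Y$ for which it has two inequivalent critical points with the same value. Both sets are definable. We show that they have empty interior.

Suppose that $\mathcal N_1$ has an interior point. By Fact~\ref{fact:omin}(ii), there is a branch $w$ of degenerate critical points. By Lemma~\ref{lem:poly}, $D(R(Y),H(Y))\equiv0$ along it. Lemma~\ref{lem:decouple} with $\tilde w=w$ gives $D(0,0)=0$, which contradicts Lemma~\ref{lem:poly}.

Suppose that $\mathcal N_2$ has an interior point. By Fact~\ref{fact:omin}(ii), there are branches $w,\tilde w$ on a ball $U$ that are inequivalent at every $Y\in U$ and satisfy $F(w(Y);Y)=F(\tilde w(Y);Y)$. Since $w(Y)$ is critical, the gradient of $Y\mapsto F(w(Y);Y)$ is the residual of $w(Y)$. The same holds for $\tilde w$. The two branches therefore have the same residual, which contradicts Proposition~\ref{prop:rigid}.

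By Fact~\ref{fact:omin}(iii), the set $\mathcal N:=\overline{\mathcal N_1}\cup\overline{\mathcal N_2}$ has measure zero. Together with Theorem~\ref{thm:eb}, this proves (i), (ii) and the uniqueness in (iii).

Finally, let $Y\notin\mathcal N$ and let $w^*$ be a global minimizer for $Y$. By the implicit function theorem, for $Y'$ near $Y$ there is exactly one critical point near $w^*$, and it is analytic in $Y'$. Every global minimizer $w$ for $Y'$ satisfies $\lambda w^T\Gamma w\le2F(0;Y')=\|Y'\|_F^2$. As $Y'\to Y$, these minimizers therefore stay bounded and accumulate only at global minimizers for $Y$, all of which are equivalent to $w^*$. Hence, for $Y'$ close to $Y$, they are equivalent to the critical point near $w^*$.
\end{proof}

\section{Conclusions}\label{sec:con}

For tanh and sigmoid networks, standard weight decay leaves finitely many critical points. Outside a finite set of weight decay parameters it makes all of them nondegenerate, whatever the depth, the widths and the data. This gives the error bound and linear convergence of gradient descent. For tanh regression networks and almost all labels, weight decay also selects a single trained function.

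Our constants are not explicit, and we do not claim that gradient descent finds the global minimizer. The proofs require every parameter to be regularized and backpropagation to be triangular, so they do not cover recurrent networks or consecutive trainable linear maps. The counterexamples for ReLU, softplus, SiLU and GELU use special data. We leave open whether deep networks with these activations satisfy the error bound for generic data.

\appendix
\begin{center}{\Large\bf Auxiliary Proofs and Results}\end{center}

\section{Showing That Assumption~\ref{AS:1} Cannot Be Dropped}\label{app:counter}

This appendix proves Proposition~\ref{prop:counter}.

\subsection{The Case of ReLU}

Take the inputs $x_1=\sqrt3$ and $x_2=-\sqrt3$, both with label $2$, and let $0<\lambda<2$. Put $\hat x_i=(x_i,1)$ and $t_+=\max\{t,0\}$. The network has two hidden neurons, whose weights and biases form vectors $v_1,v_2\in\R^2$. Its outputs, residuals and objective are
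\[
f_i=a_1(v_1^T\hat x_i)_++a_2(v_2^T\hat x_i)_++c,\qquad r_i=2-f_i,\qquad F_\lambda=\tfrac12(r_1^2+r_2^2)+\tfrac\lambda2\|w\|^2.
\]
We use the identity
\begin{equation}\label{eq:gram}
\|s_1\hat x_1+s_2\hat x_2\|^2=4(s_1^2-s_1s_2+s_2^2).
\end{equation}
It implies $(v^T\hat x_1)_++(v^T\hat x_2)_+\le2\|v\|$, and hence $f_1+f_2\le\|w\|^2+1$. Since $\frac12r_i^2\ge\frac\lambda2r_i-\frac{\lambda^2}{8}$, we get $F_\lambda\ge\frac{3\lambda}2-\frac{\lambda^2}4$. Equality holds at the point $w^*$ with
\[
a_1=\sqrt{1-\lambda/2},\qquad v_1=(0,a_1),\qquad a_2=0,\qquad v_2=0,\qquad c=1.
\]
So $w^*$ is a global minimizer.

For small $\epsilon>0$, obtain $w(\epsilon)$ from $w^*$ by setting $a_2=\epsilon$ and $v_2=\epsilon\hat x_1/2$. The second neuron then has pre-activations $2\epsilon$ and $-\epsilon$, and $(r_1,r_2)=(\lambda/2-2\epsilon^2,\lambda/2)$. On the open ball of radius $\epsilon/2$ around $w(\epsilon)$, the pre-activations keep their signs and $a_2,r_1,r_2$ are positive. Thus $F_\lambda$ is smooth on this ball, and
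\[
\partial_{a_j}F_\lambda=\lambda a_j-g_j^Tv_j,\qquad\nabla_{v_j}F_\lambda=\lambda v_j-a_jg_j,\qquad\partial_cF_\lambda=\lambda c-r_1-r_2,
\]
where $g_1=r_1\hat x_1+r_2\hat x_2$ and $g_2=r_1\hat x_1$. Substitution gives $\|\nabla F_\lambda(w(\epsilon))\|=O(\epsilon^2)$.

Suppose that the ball contains a critical point. There $a_1,a_2\neq0$, so $\|g_1\|=\|g_2\|=\lambda$. By \eqref{eq:gram}, this forces $r_1=r_2$. Then $v_1$ is parallel to $\hat x_1+\hat x_2=(0,2)$, so $f_1-f_2=a_2v_2^T\hat x_1>0$. This contradicts $r_1=r_2$. Hence $\dist(w(\epsilon),\W_\lambda)\ge\epsilon/2$, however criticality is defined at nonsmooth points, and the error bound fails at $w^*$.\hfill$\square$

\subsection{The Cases of Softplus, SiLU and GELU}

These activations have the form $\sigma(z)=z/2+\rho(z)$, where $\rho(z)$ is respectively
\[
\log\big(2\cosh(z/2)\big),\qquad\tfrac z2\tanh(z/2),\qquad\tfrac z2\operatorname{erf}(z/\sqrt2).
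\]
In each case $\rho$ is even, analytic and not a polynomial. Take the network $x\mapsto\sum_{j=1}^4a_j\sigma(u_jx)$ and the inputs $x\in\{\pm1,\pm2\}$ with labels $y=x$. For $0<\lambda<5$, define $\tau>0$ by $4\tau^2=2-2\lambda/5$. With $g_x=\sum_ja_j\rho(u_jx)$, completing the square gives
\[
F_\lambda=\tfrac54(a^Tu-4\tau^2)^2+\tfrac\lambda2\|a-u\|^2+g_1^2+g_2^2+\text{const}.
\]
The map $\varphi=(a^Tu-4\tau^2,\ a-u,\ g_1,\ g_2):\R^8\to\R^7$ vanishes on the circle
\[
a=u=(\alpha,\beta,-\alpha,-\beta),\qquad\alpha^2+\beta^2=2\tau^2.
\]
So the circle consists of global minimizers, and on it the Hessian of $F_\lambda$ has the same kernel as the Jacobian of $\varphi$.

Let $\chi(z)=(z\rho(z))'$, which is even. On the subspace $\{da=du\}$, the differentials of $a^Tu$, $g_1$ and $g_2$ are given by the vectors $2u$, $(\chi(u_j))_j$ and $(\chi(2u_j))_j$. The first is nonzero and orthogonal to the other two. On the circle we therefore have
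\[
\rank\nabla^2F_\lambda=5+\rank\begin{pmatrix}\chi(\alpha)&\chi(\beta)\\ \chi(2\alpha)&\chi(2\beta)\end{pmatrix}.
\]
Since $\chi$ is not a polynomial, $\chi(2z)/\chi(z)$ extends to a nonconstant analytic function near $0$. Hence there is $z_0>0$ such that, on $(0,z_0)$, $\chi$ has no zero and this ratio is strictly monotone. Let $I$ be the interval of $\lambda\in(0,5)$ for which $\tau<z_0$. For $\lambda\in I$, the rank is $6$ at the point $w^*$ with $\alpha=\beta=\tau$, and it is $7$ at all other nearby points $\bar w$ of the circle.

Near such a point $\bar w$ the Jacobian of $\varphi$ is surjective. The critical points near $\bar w$ are therefore exactly the zeros of $\varphi$, and they form a curve tangent to the kernel of the Hessian. Suppose that \eqref{eq:eb} holds near $w^*$. Moving from $\bar w$ along an eigenvector shows that each of the seven positive eigenvalues of $\nabla^2F_\lambda(\bar w)$ is at least $1/\kappa$. Letting $\bar w\to w^*$ gives rank at least $7$ at $w^*$, a contradiction.\hfill$\square$

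\section{Convergence Rate Analysis}\label{app:gd}

\begin{proof}[Proof of Corollary~\ref{coro:gd}]
Write $F=F_\lambda$. Statement (i) follows from Taylor's theorem, since $\nabla^2F(w^*)$ is nonsingular.

For the other statements, let $F_0=\sup_BF$, $S=\{F\le F_0\}$ and $\mathcal C=\W_\lambda\cap S$, and take $\kappa$ from \eqref{eq:ebS}. Let $O$ be an open ball that contains the closed unit neighborhood of $S$. Let $\beta>0$ bound both $\|\nabla F\|$ and $\|\nabla^2F\|$ on $O$, and put $\eta_0=1/\beta$. By the descent lemma, the iterates stay in $S$ and
\begin{equation}\label{eq:descent}
F(w^k)-F(w^{k+1})\ge\frac\eta2\|\nabla F(w^k)\|^2=\frac1{2\eta}\|w^{k+1}-w^k\|^2.
\end{equation}
Let $d(s)=\dist(s,F(\mathcal C))$. Taylor expansion at the point of $\mathcal C$ nearest to $w$, together with \eqref{eq:ebS}, gives
\begin{equation}\label{eq:PL}
d(F(w))\le\frac{\beta\kappa^2}2\|\nabla F(w)\|^2\qquad\text{for all }w\in S.
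\end{equation}

(ii) By \eqref{eq:descent}, $F(w^k)$ decreases to a limit $F^*$ and $\nabla F(w^k)\to0$. By \eqref{eq:PL}, $F^*$ lies in the finite set $F(\mathcal C)$, so $d(F(w^k))=F(w^k)-F^*$ for large $k$. For such $k$,
\[
F(w^{k+1})-F^*\le\Big(1-\frac{\eta}{\beta\kappa^2}\Big)\big(F(w^k)-F^*\big).
\]
By \eqref{eq:descent}, the step lengths decay geometrically. Hence the iterates converge R-linearly, and their limit is critical.

(iii) Let $\phi(s)=\epsilon^2+d(s)$ and $c=\eta/(2+\beta\kappa^2)$. If $\|\nabla F(w^k)\|>\epsilon$, then \eqref{eq:descent} and \eqref{eq:PL} give $F(w^k)-F(w^{k+1})\ge c\,\phi(F(w^k))$. Since $\phi$ is $1$-Lipschitz, each such $k$ satisfies
\[
\int_{F(w^{k+1})}^{F(w^k)}\frac{ds}{\phi(s)}\ge\log(1+c).
\]
These intervals do not overlap and lie in $[0,F_0]$. The claim follows because $\int_0^{F_0}ds/\phi(s)\le2|\mathcal C|\log(1+F_0/\epsilon^2)$.

(iv) We follow the argument of \cite{Lee}. The map $w\mapsto w-\eta\nabla F(w)$ sends $S$ into $S$ and is a local diffeomorphism on $O$. A point of $\mathcal C$ whose Hessian is not positive definite is a hyperbolic fixed point with an eigenvalue greater than $1$. Its local stable manifold has measure zero, and so do the iterated preimages of that manifold in $S$. Their union contains every initial point in $S$ whose iterates converge to this fixed point. Since $\mathcal C$ is finite, (iv) follows.
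\end{proof}

\section{Auxiliary Results}\label{app:aux}

The structure $\R_{\rm an,exp}$ is the ordered real field expanded by the exponential function and by the restrictions of analytic functions to compact boxes. A set or map is definable if it can be described by a first-order formula in this structure, with real parameters. Derivatives, compositions and inverses of definable maps are definable. The structure is o-minimal and has analytic cell decomposition \cite{DM}. Combined with definable choice and dimension theory \cite[Chapters 4 and 6]{vdD}, this gives the following statements.

\begin{fact}\label{fact:omin}
(i) Every definable set is a finite union of analytic submanifolds. In particular, an infinite definable set contains a nonconstant analytic arc.\\
(ii) If $\mathcal A\subset\R^N\times\R^q$ is definable and its projection to $\R^N$ has an interior point, then $\mathcal A$ contains the graph of an analytic map defined on an open ball of $\R^N$.\\
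(iii) If a definable subset of $\R^N$ has empty interior, then its closure has Lebesgue measure zero.
\end{fact}

\begin{fact}[Ax--Schanuel theorem {\cite[Theorem 3]{Ax}}]\label{fact:ax}
Let $u_1,\dots,u_k$ be analytic functions on an open ball of $\R^N$ that are linearly independent over $\mathbb Q$ modulo constants, and let $r$ be the generic rank of their Jacobian. Then
\[
\trdeg\R(u_1,\dots,u_k,e^{u_1},\dots,e^{u_k})\ge k+r.
\]
\end{fact}

\end{document}
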